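\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\cart}{\,\Box\,}
\newcommand{\prob}[1]{\mathrm{Pr}\left[ #1 \right]}
\newcommand{\expect}[1]{\mathbb{E}\left[ #1 \right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\cH}{\mathsf{H}}
\newcommand{\cV}{\mathsf{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The zombie number of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the game of Zombies and Survivors, the pursuers start on random vertices and move toward the evader along random shortest paths. The zombie number of a graph is the least number of pursuers that win with probability at least $1/2$. We show that the zombie number of the $n\times n$ toroidal grid is $\Theta(n^{3/2})$. This solves a problem of Bonato, Mitsche, P\'erez-Gim\'enez and Pra{\l}at; the previous bounds were $n^{1/2-o(1)}$ and $O(n^2)$. Both of our bounds come from studying one zombie that chases a survivor who does not react to it.
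\end{abstract}

\maketitle

\section{Introduction}

Zombies and Survivors is a probabilistic form of Cops and Robbers in which the pursuers have no strategy: they are placed at random, and they always step toward the evader. (The rules and our notation are given in Section~\ref{defs}.) The game was introduced by Bonato, Mitsche, P\'erez-Gim\'enez and Pra{\l}at~\cite{bmpp}. Its main parameter is the \emph{zombie number} $z(G)$, the least number of zombies that win on $G$ with probability at least $1/2$. A deterministic game of the same name, which we do not consider, was introduced in~\cite{fhmp}.

In~\cite{bmpp}, the zombie number was found exactly or asymptotically for cycles, grids, hypercubes and incidence graphs of projective planes. In each of these cases it is within a constant factor of the cop number. The toroidal grid $T_n=C_n\cart C_n$ behaves differently. Three cops suffice on $T_n$~\cite{nn}, but it was proved in~\cite{bmpp} that $z(T_n)\ge \sqrt n/(\omega\ln n)$ for any $\omega=\omega(n)$ tending to infinity. The order of $z(T_n)$ was left open there, and the problem is also discussed in the survey of Bonato and Mohar~\cite{bm}. Pra{\l}at~\cite{pralat} improved the trivial upper bound $O(n^2\ln n)$ to $O(n^2)$, and suggested that his approach might lead to $O(n^{3/2})$. To our knowledge, neither bound has been improved since. We determine the order.

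\begin{theorem}\label{main}
The zombie number of the toroidal grid satisfies
$$z(T_n)=\Theta(n^{3/2}).$$
\end{theorem}

The upper bound is proved in Section~\ref{up} and the lower bound in Section~\ref{lower}. We start from the idea that Bonato, Gordinowicz, Kinnersley and Pra{\l}at~\cite{bgkp} used for the capture time of the hypercube: let the evader move without regard to the pursuers, estimate the probability that a single pursuer catches him, and finish with a union bound. We show that a survivor who follows any fixed walk is caught within $n/5$ rounds by a single zombie with probability $\Omega(n^{-1/2})$. A union bound over all walks, as in~\cite{pralat}, then gives the upper bound.

The same estimate shows that a survivor who never reacts can escape only $O(\sqrt n)$ zombies. For the lower bound, we let him ignore each zombie until it comes close. Estimates for a fixed walk then still control the number of close encounters in each short period. He travels diagonally and weaves from side to side, in such a way that the zombies arriving from the right never threaten him at the same time as those arriving from above.

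\subsection{Definitions and notation}\label{defs}

The game is played on a connected graph by $k$ \emph{zombies} and one \emph{survivor}. The zombies start on independent, uniformly random vertices, and then the survivor chooses his vertex. In each of the \emph{rounds} $0,1,2,\ldots$, every zombie moves to a neighbour that is closer to the survivor, chosen uniformly and independently. The survivor, who sees all the zombies, then moves to a neighbour or passes. A zombie that shares a vertex with the survivor \emph{eats} him. The survivor wins if he is never eaten.

By \emph{time} $t$ we mean the beginning of round $t$. Thus the survivor loses exactly when some zombie is within distance $1$ of him at some time. From one time to the next, the distance from a zombie to the survivor never increases, and it drops by at most $2$. It is convenient to let play continue after the survivor has been eaten, with the zombie that ate him removed.

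We identify the vertices of $T_n$ with $\Z_n^2$, where the first coordinate increases to the right and the second increases upward. The \emph{position} $(a,b)$ of a zombie is its vertex minus that of the survivor, with $-n/2\le a,b<n/2$. Its \emph{distance} is $|a|+|b|$. The \emph{axes} consist of the positions with $ab=0$. We give each zombie a fair coin in each round, with faces $\cH$ and $\cV$. A zombie off the axes steps horizontally on $\cH$ and vertically on $\cV$, while the step of a zombie on an axis is forced. The one exception is a zombie with a coordinate equal to $-n/2$, which has further options and chooses among them without using the coin. We use the same terms on the infinite grid $\Z^2$.

We write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. Throughout, $n$ is sufficiently large and all implied constants are absolute. If $X$ is the number of heads in $N$ tosses of a fair coin, then for every real $h$,
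\begin{equation}\label{dev}
\expect{|X-h|}\ge \expect{|X-N/2|}\ge \sqrt N/4 .
\end{equation}
The first inequality follows from symmetry, and the second from H\"older's inequality and the second and fourth moments. We also use Hoeffding's inequality $\prob{|X-N/2|\ge x}\le 2\exp(-2x^2/N)$.

\section{Upper bound}\label{up}

We first consider zombies that start on the axes.

\begin{lemma}\label{cross}
On $\Z^2$, place one zombie at each nonzero position on the axes. Let the survivor make a fixed sequence of $N$ moves, each followed by a move of the zombies. Then the expected number of zombies that eat him is at least $\sqrt N/8$.
\end{lemma}

\begin{proof}
By linearity of expectation, we may let all the zombies use the same coins. We add a \emph{phantom}, which starts on the survivor's vertex and also uses these coins. On $\cH$ it steps horizontally toward the survivor, and on $\cV$ it steps vertically toward him. If the required step does not exist, because the phantom is already in his column or row, then it stays still and we call the toss \emph{wasted}. Let $(a,b)$ be the position of the phantom. Let $W$ be the number of wasted tosses, and let $D$ be the number of moves by the survivor that decrease $|a|+|b|$. The survivor's moves add at most $N-2D$ to $|a|+|b|$ in total, and the phantom's moves subtract $N-W$. Hence
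\begin{equation}\label{WD}
D\le W/2 .
\end{equation}

Call a zombie from the initial row \emph{live} if it has never been in the survivor's column. By induction, all live zombies are in the phantom's row: they follow the coin when $b\ne0$, and they step horizontally when $b=0$. Moreover, there are integers $r,\ell\ge0$ such that the first coordinates of their positions are exactly the integers greater than $r$ and the integers less than $-\ell$. Initially $r=\ell=0$. A step of the survivor to the right changes $(r,\ell)$ to $((r-1)^+,\ell+1)$, and a step to the left acts symmetrically. A horizontal step of the live zombies changes $(r,\ell)$ to $((r-1)^+,(\ell-1)^+)$.

Consider the quantity
$$\Phi=(r-a^+)^+ + (\ell-a^-)^+ ,$$
which is nonnegative and starts at $0$. If the survivor steps right while $a\le0$, then $\ell$ and $a^-$ both increase by $1$ and $a^+$ stays $0$, so $\Phi$ does not increase. If he steps right while $a\ge1$, then the first term is unchanged and the second increases by $1$. Steps to the left are symmetric, and his other moves do not affect $\Phi$. A move of the zombies and the phantom never increases $\Phi$, since the live zombies step horizontally whenever the phantom does.

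Now consider a wasted toss $\cV$. Here $b=0$, so the live zombies step horizontally while $a$ is unchanged. If $r=0$ or $\ell=0$, then a live zombie eats the survivor. Otherwise $\Phi$ decreases by at least $1$, because one of $a^+$ and $a^-$ is zero. Thus the number of zombies from the initial row that eat the survivor is at least the number of wasted tosses $\cV$, minus the number of horizontal moves counted by $D$. Adding the corresponding bound for the initial column and using~\eqref{WD}, we see that at least $W-D\ge W/2$ zombies eat him.

Finally, let $h$ be the number of horizontal moves of the survivor, and let $X$ be the number of tosses $\cH$. The phantom makes at most $h$ horizontal steps and at most $N-h$ vertical steps. Hence $W\ge|X-h|$, and the lemma follows from~\eqref{dev}.
\end{proof}

If zombies are spread evenly over the grid, then one move keeps their density the same off the axes and doubles it on the axes. Each round therefore supplies a new copy of the configuration in Lemma~\ref{cross}.

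\begin{lemma}\label{single}
Let $m=\floor{n/5}$, and fix the survivor's starting vertex on $T_n$ and his first $m$ moves. A zombie with a uniformly random starting vertex comes within distance $1$ of him by time $m$ with probability at least $m^{3/2}/(12n^2)$.
\end{lemma}

\begin{proof}
We first work on $\Z^2$. Let $e_s$ be the survivor's move in round $s$. Let $p_s(w)$ be the probability that a zombie with position $w$ at time $s$ is within distance $1$ at some time in $[s,m]$. For $w\ne0$, let $K(w,v)$ be the probability that a zombie's own step takes it from position $w$ to position $v$. For $s<m$ and $w\neq0$ we have
$$p_s(w)=\sum_v K(w,v)\,p_{s+1}(v-e_s).$$
The sum $\sum_{w\ne0}K(w,v)$ equals $1$ when $v$ is off the axes, and is at least $2$ when $v$ is on them. Hence, by Lemma~\ref{cross},
$$\sum_w p_s(w)\ \ge\ \sum_v p_{s+1}(v)+\sum_{v\ne 0\text{ on the axes}}p_{s+1}(v-e_s)\ \ge\ \sum_v p_{s+1}(v)+\frac{\sqrt{m-s}}8 .$$
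It follows that $\sum_w p_0(w)\ge\frac18\sum_{N=1}^m\sqrt N\ge m^{3/2}/12$. Only positions at distance at most $2m+1<n/2$ contribute to this sum, and a zombie starting at such a position behaves on $T_n$ exactly as it does on $\Z^2$.
\end{proof}

\begin{theorem}\label{upper}
If $k\ge 50n^{3/2}$, then $k$ zombies win on $T_n$ with probability $1-o(1)$, whatever the survivor does.
\end{theorem}

\begin{proof}
For each zombie, choose in advance its starting vertex and the step it would take from each position in each round. This defines its path against every walk of the survivor. If the survivor wins, then there is a walk with $m=\floor{n/5}$ moves against which no zombie comes within distance $1$ by time $m$. There are $n^25^m$ walks, so by Lemma~\ref{single} the probability of this is at most
$$n^25^m\exp\left(-\frac{km^{3/2}}{12n^2}\right)\le n^2\exp\left(m\left(\ln5-\frac{50}{12\sqrt5}+o(1)\right)\right)=o(1). \qedhere$$
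\end{proof}

\section{Lower bound}\label{lower}

In this section the survivor always steps right or up. Let $u_t$ be the number of his right steps minus the number of his up steps before time $t$. Put $L=\ceil{\ln n}$ and
$$\Delta=L^6,\qquad M=L^7,\qquad A=L^8,\qquad P=L^9,\qquad F=L^{10}.$$
A finite walk of right and up steps is \emph{tame} if $|u_t|\le A$ throughout, and any $P$ consecutive times of the walk include one with $u_t=A$ and one with $u_t=-A$. In any $N$ consecutive rounds, a tame walk makes at least $N/2-A$ steps in each of the two directions.

A zombie at position $(a,b)$ is \emph{active} if $a\ge1$ or $b\ge1$. It is a \emph{row zombie} if $a\ge1$ and $b\le0$, and a \emph{column zombie} if $a\le0$ and $b\ge1$. A positive coordinate never increases. A coordinate can become positive only by \emph{wrapping} around the torus. This requires distance at least $n/2$ at the start of the round, and it leaves that coordinate at least $n/2-2$. In particular, an inactive zombie at distance less than $n/2$ remains inactive, and if its distance is at least $2$, then that distance never changes.

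The \emph{offset} of a row zombie is $O_t=-b$. Let $\xi_t$ indicate that its coin shows $\cV$ in round $t$, and let $y_t$ indicate that the survivor steps up. While it remains a row zombie,
\begin{equation}\label{chain}
O_{t+1}=(O_t-\xi_t)^+ + y_t .
\end{equation}
Our first lemma shows that an offset which has evolved for a long time is rarely small.

\begin{lemma}\label{offset}
Fix a tame walk and an interval $I$ of at most $P$ of its times, beginning at $t_0$. Let $(O_t)$ follow~\eqref{chain} from a fixed nonnegative integer value at a time $s\le t_0-P$. Let $X$ be the number of $t\in I$ with $O_t\le2$. Then
$$\prob{X>0}=O\left(\frac{\sqrt P}{\sqrt{t_0-s}}\right)\qquad\text{and}\qquad \expect{X}=O\left(\frac{P}{\sqrt{t_0-s}}\right).$$
\end{lemma}

\begin{proof}
Call round $t$ a \emph{push} if $O_t=0$ and $\xi_t=1$. Let
$$S_t=\sum_{i=s}^{t-1}\left(\tfrac12-\xi_i\right)\qquad\text{and}\qquad Z_t=O_t-\frac{A-u_t}2 .$$
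Then $Z_t\le O_t$, with equality when $u_t=A$. Also $Z_{t+1}-Z_t$ equals $S_{t+1}-S_t$, plus $1$ if round $t$ is a push. Let $r$ be the last time in $[s,t_0]$ with $u_r=A$, so that $r>t_0-P$. We claim that for all $j\ge0$,
\begin{equation}\label{anti}
\prob{Z_r\le j}=O\left(\frac{j+\sqrt P}{\sqrt{t_0-s}}\right).
\end{equation}

To prove this, we may assume that $t_0-s\ge4P$. Let $r-N$ be the first time in $[s,t_0]$ at which $u=A$; then $N\ge(t_0-s)/2$. The sequence $W_i=S_r-S_{r-i}$, for $0\le i\le N$, is a symmetric random walk with steps $\pm1/2$. Call $i$ \emph{marked} if $u_{r-i}=A$. The indices $0$ and $N$ are marked, and consecutive marked indices differ by at most $P$. For marked $i$ we have $Z_r\ge Z_{r-i}+W_i\ge W_i$. So it suffices to bound the probability of the event $B$ that $W_i\le j$ for all marked $i$.

Let $\tau$ be the first marked index with $W_\tau>j$, and put $\tau=N$ on $B$. Since $\expect{W_\tau}=0$,
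$$\expect{(j-W_N)\mathbf 1_B}=j+\expect{(W_\tau-j)\mathbf 1_{B^c}}.$$
Let $i<i'$ be consecutive marked indices, and condition on the walk up to $i$, with $W_i\le j$. Given that the walk exceeds $j$ somewhere in $(i,i']$, it has $W_{i'}>j$ with probability at least $1/2$, and the mean of $(W_{i'}-j)^+$ is at most $\sqrt P$. Thus the conditional mean of $(W_{i'}-j)^+$ is at most $2\sqrt P$ times the conditional probability that $W_{i'}>j$. Summing over the possible values of $\tau$ gives $\expect{(W_\tau-j)\mathbf 1_{B^c}}\le2\sqrt P$.

Harris's inequality~\cite{harris} states that decreasing functions of independent random bits are nonnegatively correlated. Both $\mathbf 1_B$ and $W_N^-$ are decreasing functions of the steps of $W$, and $W_N^-\le j-W_N$ on $B$. Hence
$$\prob{B}\cdot\expect{W_N^-}\le j+2\sqrt P .$$
By~\eqref{dev} we have $\expect{W_N^-}\ge\sqrt N/8$, and~\eqref{anti} follows.

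Now let $D=\max\{S_r-S_t: r\le t\le\max I\}$. This variable is independent of $Z_r$, and $\expect{D^2}=O(P)$ by Doob's maximal inequality. If $X>0$, then $Z_r\le D+2$, so~\eqref{anti} gives the first assertion of the lemma. Let $\Pi$ be the number of pushes in $I$. If $\Pi>0$ and $t$ is the last of these pushes, then $0\ge Z_t\ge Z_r-D+\Pi-1$. Since $Z_r\ge0$, we obtain
\begin{equation}\label{pushes}
\expect{\Pi}\le\expect{(D+1)\mathbf 1_{\{Z_r\le D\}}}=O\left(\frac P{\sqrt{t_0-s}}\right).
\end{equation}

It remains to compare $X$ with $\Pi$. For this we use Shannon entropy, written $\Ent$ and measured in bits. Condition on $X>0$, on the first time $t_1\in I$ with $O_{t_1}\le2$, and on the value of $O_{t_1}$. Fix $t\in I$ with $t\ge t_1$. Let $p_j$ be the conditional probability that $O_t=j$, and let $O'=(O_t-\xi_t)^+$. The laws of $O'$ given $\xi_t=0$ and given $\xi_t=1$ are, respectively,
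$$\mu=(p_0,p_1,p_2,\ldots)\qquad\text{and}\qquad\nu=(p_0+p_1,p_2,p_3,\ldots).$$
Put $J=1-\Ent(\xi_t\mid O')$. Recall that a bit with mean $x$ has entropy at most $2\sqrt{x(1-x)}$. Hence
$$J\ge1-\sum_j\sqrt{\mu_j\nu_j}=\frac12\sum_j\left(\sqrt{\mu_j}-\sqrt{\nu_j}\right)^2 ,$$
and the terms $j=0$ and $j=1$ give
\begin{equation}\label{hell}
\sqrt{p_1}\le\sqrt{p_0}+\sqrt{2J}\qquad\text{and}\qquad\sqrt{p_2}\le\sqrt{p_1}+\sqrt{2J}.
\end{equation}
The pair $(O',\xi_t)$ determines $O_t$ unless it equals $(0,1)$. The same entropy bound and~\eqref{hell} therefore give $\Ent(O_t\mid O',\xi_t)\le\sqrt{p_0p_1}\le2p_0+J/2$. Expanding $\Ent(O_t,\xi_t)$ in two ways, we find that
$$\delta_t:=\Ent(O')-\Ent(O_t)=J-\Ent(O_t\mid O',\xi_t)\ge J/2-2p_0 .$$
Together with~\eqref{hell}, this yields
$$p_0+p_1+p_2\le 5p_0+20J\le 85p_0+40\delta_t .$$

We sum this inequality over $t_1\le t\le\max I$. Since $O_{t+1}-O'$ is not random, the $\delta_t$ telescope to the entropy of a variable with at most $2P+1$ values. The sum of the terms $p_0$ is twice the conditional mean of $\Pi$. Removing the conditioning, we have
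$$\expect X\le170\,\expect\Pi+40\log_2(2P+1)\,\prob{X>0},$$
and the second assertion follows from the first and~\eqref{pushes}.
\end{proof}

We can now estimate the danger posed by one zombie.

\begin{lemma}\label{one}
Fix a tame walk on $T_n$, and let it be chased by a zombie with a uniformly random starting vertex.
\begin{enumerate}[(i)]
\item At any given time, the zombie has any given position $(a,b)$ with $a,b\ge1$ with probability at most $n^{-2}$.
\item Let $I$ be an interval of at most $P$ times of the walk. With probability $1-O(Pn^{-3/2})$, no time in $I$ is the first at which the zombie is active and within distance $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that the zombie \emph{lands} in the first round in which its own step ends on an axis. A position off the axes can be reached by a zombie's step from at most two positions, with probability at most $1/2$ from each. The survivor's step only translates positions. By induction, the probability that the zombie has not yet landed and has a given position at a given time is at most $n^{-2}$. Consequently, it lands at a given nonzero position in a given round with probability at most $2n^{-2}$.

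After landing, the zombie's distance is at most $n/2+1$. Call the landing \emph{remote} if it takes place on a negative half-axis at distance at least $n/2-1$. After any other landing on a negative half-axis, the zombie is never active again. Suppose that the zombie is active at some time after landing, and let $s$ be the first such time. Then either it has just landed on a positive half-axis, or its landing was remote and a coordinate has just wrapped. In both cases one coordinate is positive and the other lies in $[-3,0]$.

No coordinate wraps after time $s$. Indeed, suppose that the distance at time $s$ is at least $n/2$. Within $2A+1$ rounds the survivor steps in the direction of the positive coordinate, which reduces the distance to at most $n/2-1$; until then the other coordinate is $O(A)$. So from time $s$ the zombie remains a row zombie, or remains a column zombie, until it becomes inactive for good or is removed. In particular, a zombie that has landed never has two positive coordinates, which proves~(i). Note also that
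\begin{equation}\label{clock}
\text{distance at time $t$}=\text{distance at time $s$}-2\cdot\#\{\text{right steps between times $s$ and $t$}\}
\end{equation}
as long as it is a row zombie, and similarly for a column zombie with up steps.

For (ii), we divide the exceptional event into three cases. First, the probability that the zombie is within distance $3$ at a time in $I$ before it has landed is $O(Pn^{-2})$.

Second, suppose that it lands on a positive half-axis in round $s-1$, say at $(a_0,0)$. If it is active and within distance $3$ at a time $t\ge s$, then $O_t\le2$. Moreover, by~\eqref{clock} we have $t-s\le n$, and for given $s$ and $t$ there are at most three possible values of $a_0$. The chain~\eqref{chain} starts from $O_s=y_{s-1}$, which does not depend on $a_0$. Let $t_0=\min I$. We use Lemma~\ref{offset} when $s\le t_0-P$, and the trivial bound $X\le P$ for the at most $2P$ later values of $s$. The total probability in this case is
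$$O\left(\frac1{n^2}\Bigl(P^2+\sum_{i=P}^n\frac P{\sqrt i}\Bigr)\right)=O(Pn^{-3/2}).$$

Third, suppose that the landing is remote. Condition on the zombie's path up to the time $s$ at which it is next active. By~\eqref{clock}, only one time $t\ge s$ can be the first at which it is active and within distance $3$, and $t\ge s+n/5$. By Lemma~\ref{offset}, its offset at that time is at most $2$ with probability $O(\sqrt{P/n})$; the case of a column zombie is symmetric. Since $L^2\le\sqrt P$, it remains to show that a remote landing has probability $O(L^2/n)$.

An active zombie that has not landed will do so within $2n$ rounds, because its positive coordinate reaches $0$ by then. At most four positions give remote landings, so a remote landing in the first $2n$ rounds has probability $O(1/n)$. We may therefore assume that the zombie is inactive at time $0$. Let $d$ be its initial distance. The cases $|d-n/2|\le1$ and $d>n-2L\sqrt n$ have total probability $O(L^2/n)$, and we exclude them.

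The distance remains $d$ while the zombie is inactive, so it must become active before it can land remotely. At that time one coordinate, say $b$, is at least $n/2-2$, and the other satisfies $-n/2+2L\sqrt n-2\le a\le0$. For a remote landing, $a$ must fall to $-n/2+1$ or below within $2n$ rounds. Until this happens or the zombie lands, $a$ increases by $1$ for each toss $\cH$ and decreases by $1$ for each right step. So at some point in these rounds, the number of tosses $\cH$ must differ from half the number of tosses by at least $L\sqrt n$. By Hoeffding's inequality, this has probability $O(n\exp(-L^2))=O(1/n)$.
\end{proof}

The next theorem, together with Theorem~\ref{upper}, completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{lowerthm}
There is a constant $\eps>0$ such that, for every $k\le\eps n^{3/2}$, the survivor has a strategy that wins against $k$ zombies on $T_n$ with probability $1-o(1)$.
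\end{theorem}

\begin{proof}
A zombie \emph{enters} at the first time that its distance is at most $F$. If both of its coordinates are then positive, it is \emph{flagged} from that time on. A zombie is \emph{sighted} from the first time at which it is flagged, or is active and within distance $3$. A step of the survivor is \emph{blocked} if it would leave a sighted zombie within distance $1$. When we say that he \emph{prefers} one of the steps right and up, we mean that he takes it unless it is blocked, in which case he takes the other.

\smallskip
\noindent\textbf{The strategy.}
The survivor starts at a fixed vertex. His \emph{goal} is initially $A$, and it changes sign whenever $u_t$ reaches it. Normally he \emph{travels}: he prefers to step right when his goal is $A$, and up when it is $-A$. If he is about to travel and some active flagged zombie is within distance $10A$ at that time, then he instead begins a \emph{detour}. He lists all zombies that are flagged and active at that time, writing $(a_i,b_i)$ for the current position of the $i$th of them, and proceeds as follows.
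\begin{enumerate}[{Stage} 1:]
\item He walks in a straight line until $u_t=0$.
\item He steps right until $|a_i-b_j|\ge M$ for all listed $i$ and $j$, not necessarily distinct, with $a_i\ge1$ and $b_j\ge1$. Let $c$ be the value of $u_t$ at that time.
\item He prefers to step right if $u_t\le c$, and up otherwise. As soon as no active flagged zombie is within distance $10A$, he resumes travelling.
\end{enumerate}

\smallskip
\noindent\textbf{Four likely events.}
Order the unflagged zombies by their times of sighting, breaking ties by label. Let $g_i$ be the number of rounds, counted from its sighting, until the $i$th of them has tossed each of $\cH$ and $\cV$ three times. After these rounds it is no longer active. Put $j_0=\floor{P/1000}$. We claim that the following all hold with probability $1-o(1)$.
\begin{enumerate}[(E1)]
\item No zombie is within distance $F$ at time $0$.
\item For each zombie, and each interval within the first $3F$ rounds after it enters, the number of its tosses $\cH$ differs from half the length of the interval by at most $\Delta$.
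\item Any $j_0$ or fewer consecutive terms $g_i$ have sum at most $P/50$.
\item As long as the survivor's walk is tame, at most $4$ zombies become flagged in any $4F$ consecutive times, and at most $j_0$ unflagged zombies become sighted in any $P$ consecutive times.
\end{enumerate}

Event (E1) fails with probability $O(kF^2/n^2)$. By Hoeffding's inequality, (E2) fails with probability $O(kF^2\exp(-2L^2/3))$. For (E3), we may generate independent sequences of coins in advance and give the $i$th sequence to the $i$th unflagged zombie when it is sighted. This does not change the law of the game. The $g_i$ are then independent and identically distributed, with exponential tails and mean at most $12$. Since $P/50\ge20j_0$, a Chernoff bound shows that (E3) fails with probability at most $k\exp(-\Omega(P))$.

For (E4), observe that the survivor's moves depend only on sighted zombies. Condition on which zombies were sighted before time $t$, on their paths up to time $t$, and hence on the survivor's walk up to time $t$. The probability of a complete history is a product of one factor for each zombie. So the remaining zombies are conditionally independent, and each is distributed as a single zombie that chases this fixed walk and is conditioned on not being sighted before time $t$. This last event has probability at least $1/9$, since it contains the event that the zombie starts inactive at distance less than $n/2$.

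Now examine the pairs (time, zombie) in lexicographic order, recording each new sighting, and stop when the walk ceases to be tame. By Lemma~\ref{one}(i), the conditional probabilities of a new flag sum to at most $9k\cdot4F\cdot F^2n^{-2}\le n^{-0.45}$ over any $4F$ consecutive times. By Lemma~\ref{one}(ii), the conditional probabilities of a new unflagged sighting sum to $O(\eps P)$ over any $P$ consecutive times.

If the successive conditional probabilities of a sequence of events always sum to at most $\lambda$, then the usual exponential moment bound shows that at least $j$ of the events occur with probability at most $(e\lambda/j)^j$. We apply this starting just after each of the at most $k$ sightings. Some flag is followed by four more within $4F$ times with probability at most $kn^{-1.8}$. If $\eps$ is small enough, then some unflagged sighting is followed by $j_0$ more within $P$ times with probability at most $k2^{-j_0}$. This proves the claim.

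\smallskip
\noindent\textbf{The survivor wins when (E1)--(E4) hold.}
We show by induction on time that his walk is tame and that no zombie is within distance $1$. Each statement below concerns only the play so far, for which we assume both properties. We must show that the next step preserves them.

A zombie at distance at least $2$ at time $t$ can be within distance $1$ after a right step only if, at time $t$, it has $a\ge1$ and distance at most $3$. The same holds for an up step, with $b\ge1$. Such a zombie is sighted, so every unblocked step is safe. By (E1), every zombie enters at distance $F-1$ or $F$. A zombie at distance $d\le F$ is inactive after $2d+2A$ more rounds. In particular, (E2) covers all the rounds in which it is active after entering.

Suppose that an unflagged zombie blocks a right step in round $t$. It has been a row zombie ever since it entered, which was at least $(F-4)/2>P$ rounds earlier. Hence there is a time $r\le t$ after its entry with $u_r=A$. Between times $r$ and $t$, the survivor made $(t-r+A-u_t)/2$ up steps, while the zombie tossed $\cV$ at most $(t-r)/2+\Delta$ times. By~\eqref{chain}, we have $2\ge O_t\ge(A-u_t)/2-\Delta$. Together with the symmetric argument, this proves the following.
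\begin{equation}\label{walls}
\begin{gathered}
\text{An unflagged zombie can block a right step only if } u_t\ge A-3\Delta,\\
\text{and an up step only if } u_t\le-A+3\Delta.
\end{gathered}
\end{equation}

While the survivor travels, no flagged zombie blocks a step. By~\eqref{walls}, at most one step is blocked, so the step he takes is safe. If $|u_t|=A$, then his preferred step decreases $|u_t|$ and is not blocked. Thus $|u_{t+1}|\le A$.

Next consider a detour. By (E4), at most four zombies are listed. Each has distance at least $10A-1$ when the detour begins, since the survivor travelled in the previous round. Stage~1 takes at most $A$ rounds. In Stage~2, as long as $a_i,b_j\ge1$, the difference $b_j-a_i$ never decreases, and it increases whenever zombie $i$ tosses $\cH$. By (E2), each of the at most $16$ pairs $(i,j)$ violates the stopping condition at no more than $5M$ times. So Stage~2 takes at most $80M$ rounds, and $0\le c\le80M$. Each listed zombie is active and within distance $10A$ for at most $22A$ rounds, and a zombie flagged during the detour needs at least $F/3$ rounds to come that close. Hence Stage~3 takes at most $88A$ rounds, the whole detour takes at most $90A$ rounds, and the only flagged zombies that can block a step are the listed ones.

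Stages 1 and 2 together take fewer than $2A$ rounds, which is too few for a listed zombie to come within distance $3$. By~\eqref{walls}, no step taken in these stages is blocked. In Stage~3, each listed zombie is active and within distance $3$ for at most $3\Delta$ rounds, by (E2). It follows inductively that throughout this stage $|u_t-c|\le12\Delta+1$ and, by~\eqref{walls}, no unflagged zombie blocks a step.

We must check that the two steps are never both blocked in Stage~3. Let this stage begin at time $t_1$, and let $i$ be a listed zombie with $a_i\ge1$ at a time $t$ of the stage. Between times $t_1$ and $t$, the number of right steps and the number of its tosses $\cH$ are both $(t-t_1)/2+O(\Delta)$. The zombie also steps horizontally when it tosses $\cV$ while $b_i=0$. Between the first and last such rounds, it makes exactly as many vertical steps as the survivor. His number of up steps and its number of tosses $\cV$ in that interval differ by $O(\Delta)$, so there are $O(\Delta)$ such rounds. Therefore $a_i$ decreases by $t-t_1+O(\Delta)$ between times $t_1$ and $t$. The same holds for any $b_j$ that is positive at time $t$. By the stopping condition of Stage~2, at time $t$ we have
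$$|a_i-b_j|\ge M-O(\Delta)>2\qquad\text{whenever } a_i,b_j\ge1 .$$
If both steps were blocked, then some listed $i$ and $j$ would have $a_i,b_j\in\{1,2,3\}$, which is impossible. So every step of a detour is safe and keeps $|u|\le A$.

Finally, suppose that the goal stays the same during $\floor{P/3}$ consecutive rounds. Each detour is started by a different flagged zombie, so by (E4) at most four detours meet these rounds. They occupy at most $360A$ rounds. A zombie that blocks a travelling step in these rounds is unflagged, and by (E3) it was sighted at most $P/50$ rounds earlier. By (E4), all such zombies lie among $j_0$ consecutive ones in our ordering, and so by (E3) they block steps in at most $P/50$ rounds. In every other round, $u$ moves toward the goal. Its net progress is thus at least
$$\floor{P/3}-2\,(360A+P/50)>2A,$$
which contradicts $|u|\le A$. Hence the goal changes at least twice in any $P$ consecutive times, and the walk remains tame. This completes the induction, and the survivor is never eaten.
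\end{proof}

We have not tried to optimize the constants in Theorems~\ref{upper} and~\ref{lowerthm}. We do not know whether $z(T_n)/n^{3/2}$ tends to a limit, or whether the survivor's winning probability falls from near $1$ to near $0$ within a range of $o(n^{3/2})$ zombies.

\end{document}
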